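\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ah}{\widehat{a}}
\newcommand{\ini}{\rho^{ini}}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{An elementary construction of the characteristic flow for the aggregation equation with pointy potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
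Measure solutions of the aggregation equation with a Lipschitz, $\lambda$-convex potential,
possibly singular at the origin, are studied in any dimension. Carrillo, James, Lagouti\`ere and
Vauchelet, in a paper corrected by an erratum written with Poyato, proved that a distributional
solution exists, is unique, is stable in Wasserstein distance, and is transported by the Filippov
flow of its own velocity. We give a short and self-contained proof of this theorem. Existence
follows from the explicit Euler scheme in $L^2$. The flow representation follows by inserting two
explicit test functions in the equation. The superposition principle, the theory of Filippov
flows and the theory of gradient flows are not used. The proof also shows that all Filippov
characteristics, and not only almost all of them, solve the characteristic equation in integral
form.
\end{abstract}

\section{Introduction}

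We consider the Cauchy problem for the aggregation equation
\begin{equation}\label{eq:agg}
\pa_t\rho=\dv\big((\nabla W*\rho)\rho\big),\quad t>0,\ x\in\RR^d,\qquad \rho(0)=\ini .
\end{equation}
The unknown $\rho(t)$ is a probability measure, describing a population whose members interact in
pairs through the potential $W$. Equations of this form model granular media \cite{BCP}, swarming
\cite{TB} and bacterial chemotaxis \cite{JV}. When $W$ has a tip at the origin, smooth solutions
may concentrate in finite time \cite{BCL}. One is thus led to measure solutions, whose velocity
can be discontinuous at points that carry mass.

As in \cite{CJLV}, the potential $W:\RR^d\to\RR$ is subject to three assumptions:
\begin{itemize}
\item[{\bf (A0)}] $W$ is even and Lipschitz continuous, with $W(0)=0$;
\item[{\bf (A1)}] $x\mapsto W(x)-\frac\lambda2|x|^2$ is convex for some $\lambda\le0$;
\item[{\bf (A2)}] $W$ is of class $C^1$ on $\RR^d\setminus\{0\}$.
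\end{itemize}
The model cases are $W(x)=|x|$ and $W(x)=1-e^{-|x|}$.

Global measure solutions were obtained in \cite{CDFLS} as gradient flows in the Wasserstein space.
Carrillo, James, Lagouti\`ere and Vauchelet \cite{CJLV} then described them as pushforwards of
$\ini$ by a Filippov flow. Their uniqueness argument was corrected in the erratum \cite{Err},
which contains the final form of the theorem. The existence proof given there starts from sticky
particles. It passes to the limit by means of Filippov's theory \cite{Fil}, the linear theory of
Poupaud and Rascle \cite{PR}, the stability theorem of Bianchini and Gloyer \cite{BG}, and two
convergence lemmas from \cite{CJLV}. The flow representation of an arbitrary solution, on which
uniqueness rests, is deduced from Ambrosio's superposition principle \cite[Theorem 8.2.1]{AGS} and
a disintegration of the resulting measure on paths.

Two other general methods are available. Stability can be derived from the formula for the time
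derivative of the Wasserstein distance (see \cite[Theorem 8.4.7]{AGS},
\cite[Theorem 5.24]{San} and, for recent developments, \cite{CGS}). This relies on the
differential calculus of the Wasserstein space and does not by itself produce a flow. Lagrangian
solutions can also be obtained from maximal dissipative operators in $L^2$, through the theory of
Cavagnari, Savar\'e and Sodini \cite{CSS2}.

Our aim is to prove the whole theorem without any of these results. We need only the
Arzel\`a--Ascoli theorem, Gr\"onwall's lemma and basic measure theory. The main point is that two
test functions can do the work of the superposition principle.
\begin{itemize}
\item The first one concentrates on a given Lipschitz curve. It shows that the curve moves with
the velocity of the solution at almost every time at which it sits on an atom
(Lemma~\ref{lem:atom}). Away from the atoms the velocity is continuous, so Peano's compactness
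argument yields true characteristics.
\item The second one is a product of cut-offs centred on finitely many characteristics. It shows
that the mass of a compact set cannot decrease when the set is carried by the flow. Since the
total mass is one, the solution is the pushforward of its initial datum
(Proposition~\ref{prop:push}).
\end{itemize}

The remaining ingredients are known, and we prove them for completeness. The symmetrized form of
the nonlinear term is used in \cite{Sch,Pou} and in \cite[Lemma 3.1]{CJLV}. Lifting the equation
to $L^2$ is the viewpoint of \cite{CSS2}. The Cauchy estimate for the Euler scheme is of a
standard type for monotone operators; see \cite{Bre}, and \cite{CSS1,DLV} for versions in the
Wasserstein space. The final coupling argument goes back to Dobrushin \cite{Dob}, and in the
present setting it is that of \cite{CJLV,DLV,Err}. Uniqueness for linear continuity equations with
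one-sided Lipschitz fields has also been proved by PDE methods, for continuous fields in
\cite{BDRS} and for nonnegative $L^p$ solutions in \cite{LS}. The comparison argument of Lions and
Seeger \cite{LS} is the closest in spirit to our second test function, but it concerns expansive
fields, whereas ours are compressive and create atoms. We have not met the two test function
arguments above in the literature.

Section~\ref{sec:def} fixes the notion of solution and states the theorem.
Section~\ref{sec:proof} contains the complete proof.

\section{Measure solutions and their characteristics}\label{sec:def}

We write $\calP_2(\RR^d)$ for the set of Borel probability measures with finite second moment, and
$X_\#\mu$ for the pushforward of $\mu$ by a map $X$. The Wasserstein distance is given by
\[
d_W(\mu,\nu)^2=\inf_\pi\int|x-y|^2\,\pi(dx,dy),
\]
where $\pi$ runs over the couplings of $\mu$ and $\nu$. In particular, for square integrable maps
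$X,Y$ on a probability space $(\Omega,P)$,
\begin{equation}\label{eq:dW}
d_W(X_\#P,Y_\#P)\le\|X-Y\|_{L^2(P)} .
\end{equation}
We set $L=-\lambda\ge0$ and denote by $w$ the Lipschitz constant of $W$.

\subsection{Distributional solutions}

Let $K(x)=\nabla W(x)$ for $x\ne0$ and $K(0)=0$. This kernel is odd, bounded by $w$, and
continuous away from the origin. The velocity generated by a probability measure $\mu$ is defined
at \emph{every} point by
\begin{equation}\label{eq:a}
\ah_\mu(y)=-\int K(y-z)\,\mu(dz).
\end{equation}
For $\rho\in C([0,\infty),\calP_2(\RR^d))$ we write $\rho_t=\rho(t)$ and
$\ah_\rho(t,y)=\ah_{\rho_t}(y)$. This field is Borel, since it is the pointwise limit of the
continuous fields obtained by replacing $K(x)$ with $\min(1,n|x|)K(x)$.

\begin{definition}
A curve $\rho\in C([0,\infty),\calP_2(\RR^d))$ is a \emph{solution} of \eqref{eq:agg} if
$\rho_0=\ini$ and $\pa_t\rho+\dv(\ah_\rho\,\rho)=0$ in the sense of distributions. By continuity
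in time, the equation is equivalent to
\begin{equation}\label{eq:weak}
\int\phi(t,y)\,\rho_t(dy)-\int\phi(0,y)\,\rho_0(dy)
=\int_0^t\!\!\int\big(\pa_t\phi+\ah_\rho\cdot\nabla\phi\big)(s,y)\,\rho_s(dy)\,ds
\end{equation}
for all $t\ge0$ and $\phi\in C_c^\infty(\RR\times\RR^d)$.
\end{definition}

\begin{remark}\label{rem:test}
Identity \eqref{eq:weak} remains true for $\phi(t,y)=\Phi(y,\Gamma(t))$, where
$\Gamma:[0,\infty)\to\RR^m$ is Lipschitz, $\Phi$ is smooth, and $\Phi(\cdot,p)$ vanishes outside a
fixed ball as long as $p$ stays bounded. Indeed, mollifications $\Gamma_n$ of $\Gamma$ converge
uniformly, and $\dot\Gamma_n(t)\to\dot\Gamma(t)$ boundedly for a.e.\ $t$, so dominated convergence
applies.
\end{remark}

\subsection{Filippov characteristics and main result}

The essential convex hull of a bounded Borel field $a$ at a point $y$ is
\[
[a](y)=\bigcap_{r>0}\ \bigcap_{|N|=0}\overline{\rm co}\;a\big(B(y,r)\setminus N\big),
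\]
where $N$ runs over the Lebesgue null sets and $\overline{\rm co}$ is the closed convex hull. A
\emph{Filippov characteristic} of $\ah_\rho$ issued from $x$ at time $s$ is a locally absolutely
continuous curve $\gamma:[s,\infty)\to\RR^d$ such that $\gamma(s)=x$ and
$\dot\gamma(t)\in[\ah_{\rho_t}](\gamma(t))$ for a.e.\ $t\ge s$.

\begin{theorem}\label{thm:main}
Assume {\bf (A0)--(A2)} and let $\ini\in\calP_2(\RR^d)$.
\begin{itemize}
\item[(i)] Problem \eqref{eq:agg} has exactly one solution $\rho\in C([0,\infty),\calP_2(\RR^d))$.
\item[(ii)] For every $s\ge0$ and every $x\in\RR^d$, the field $\ah_\rho$ has exactly one Filippov
characteristic $Z_\rho(\cdot\,;s,x)$ issued from $x$ at time $s$. It satisfies
\begin{equation}\label{eq:int}
Z_\rho(t;s,x)=x+\int_s^t\ah_\rho\big(\tau,Z_\rho(\tau;s,x)\big)\,d\tau,\qquad t\ge s.
\end{equation}
\item[(iii)] With $Z_\rho(t,x)=Z_\rho(t;0,x)$, one has $\rho_t=Z_\rho(t,\cdot)_\#\ini$ for all
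$t\ge0$.
\item[(iv)] Any two solutions $\rho$ and $\trho$ satisfy
\begin{equation}\label{eq:stab}
d_W(\rho_t,\trho_t)\le e^{-\lambda t}\,d_W(\rho_0,\trho_0),\qquad t\ge0.
\end{equation}
\end{itemize}
\end{theorem}

This is \cite[Theorem 2.5]{CJLV} in the corrected form of \cite{Err}, with one improvement. In
\cite{Err}, formula \eqref{eq:int} is obtained for $s=0$ and $\ini$-almost every $x$. Here it
holds for all $s$ and all $x$.

\section{Existence and uniqueness}\label{sec:proof}

\subsection{One-sided estimates on the velocity}

The function $W-\frac\lambda2|\cdot|^2$ is convex and even, so it is minimal at the origin. Hence
$K(x)-\lambda x$ is a subgradient of this function at every $x$, including $x=0$. Subgradients
being monotone,
\begin{equation}\label{eq:K}
-\big(K(x)-K(y)\big)\cdot(x-y)\le L|x-y|^2,\qquad x,y\in\RR^d.
\end{equation}
By integration, for every probability measure $\mu$ and all $x,y\in\RR^d$,
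\begin{equation}\label{eq:osl}
|\ah_\mu(y)|\le w,\qquad \big(\ah_\mu(x)-\ah_\mu(y)\big)\cdot(x-y)\le L|x-y|^2 .
\end{equation}

We shall also use the velocity in Lagrangian variables. Given a probability space $(\Omega,P)$,
let $H=L^2(P;\RR^d)$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. For
$X\in H$ define
\[
A(X)(\omega)=\ah_{X_\#P}\big(X(\omega)\big)=-\int K\big(X(\omega)-X(\omega')\big)\,P(d\omega'),
\]
so that $|A(X)|\le w$.

\begin{lemma}\label{lem:A}
For all $X,Y\in H$,
\begin{equation}\label{eq:mono}
\langle A(X)-A(Y),X-Y\rangle\le L\|X-Y\|^2 .
\end{equation}
Moreover, if $\xi:\RR^d\to\RR^d$ is bounded and continuous, then
$X\mapsto\langle A(X),\xi(X)\rangle$ is continuous on $H$.
\end{lemma}

\begin{proof}
For $U\in H$ set $\Delta U(\omega,\omega')=U(\omega)-U(\omega')$. Since $K$ is odd, exchanging
$\omega$ and $\omega'$ gives
\[
\langle A(X),U\rangle=-\frac12\iint K(\Delta X)\cdot\Delta U\,dP\,dP .
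\]
Take $U=X-Y$. By \eqref{eq:K}, the left-hand side of \eqref{eq:mono} is at most
\[
\frac L2\iint|\Delta U|^2\,dP\,dP=L\Big(\|U\|^2-\Big|\int U\,dP\Big|^2\Big)\le L\|U\|^2 .
\]
Now take $U=\xi(X)$. The function $(y,z)\mapsto K(y-z)\cdot(\xi(y)-\xi(z))$ is bounded, and it is
continuous everywhere, because its second factor vanishes on the diagonal. The second claim
follows by dominated convergence along a.e.\ convergent subsequences.
\end{proof}

\subsection{Existence}\label{sec:exist}

Take $(\Omega,P)=(\RR^d,\ini)$. For $0<h\le1$, define the Euler polygon $X_h:[0,\infty)\to H$ by
\[
X_h(0)={\rm id},\qquad \dot X_h(t)=A\big(\Xb_h(t)\big),
\qquad\text{where }\ \Xb_h(t)=X_h\big(h\lfloor t/h\rfloor\big).
\]
Note that $|X_h-\Xb_h|\le wh$. Given two steps $h$ and $k$, set $D=X_h-X_k$,
$\overline D=\Xb_h-\Xb_k$ and $\eps=w(h+k)$. Then $\|D-\overline D\|\le\eps$, and \eqref{eq:mono}
gives, for a.e.\ $t$,
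\[
\frac12\frac d{dt}\|D\|^2=\big\langle A(\Xb_h)-A(\Xb_k),D\big\rangle
\le L\|\overline D\|^2+2w\eps\le 2L\|D\|^2+2L\eps^2+2w\eps .
\]
Since $D(0)=0$, Gr\"onwall's lemma shows that $(X_h)$ is Cauchy in $C([0,T],H)$ as $h\to0$, for
every $T$. Let $X$ be its limit, which is also the limit of $\Xb_h$, and set
$\rho_t=X(t)_\#\ini$. By \eqref{eq:dW}, $\rho\in C([0,\infty),\calP_2(\RR^d))$, and
$\rho_0=\ini$.

Let $\phi\in C^\infty_c(\RR\times\RR^d)$ and, for $Y\in H$, put
\[
G(s,Y)=\int\pa_t\phi(s,Y)\,d\ini+\big\langle A(Y),\nabla\phi(s,Y)\big\rangle .
\]
This function is bounded, and it is continuous in $Y$ by Lemma~\ref{lem:A}. The chain rule and the
bound $|X_h-\Xb_h|\le wh$ yield
\[
\int\phi\big(t,X_h(t)\big)\,d\ini-\int\phi(0,\cdot)\,d\ini
=\int_0^tG\big(s,\Xb_h(s)\big)\,ds+O(th).
\]
Let $h\to0$. As $G(s,X(s))=\int(\pa_t\phi+\ah_\rho\cdot\nabla\phi)(s,y)\,\rho_s(dy)$, we obtain
\eqref{eq:weak}. Hence $\rho$ is a solution.

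\subsection{Characteristics and integral formula}

In this subsection and the next, $\rho$ is an \emph{arbitrary} solution and $b=\ah_\rho$. Our
first test function shows that atoms move with the velocity $b$.

\begin{lemma}\label{lem:atom}
For every Lipschitz curve $\gamma:[0,\infty)\to\RR^d$,
\[
\rho_t\big(\{\gamma(t)\}\big)\,\big(b(t,\gamma(t))-\dot\gamma(t)\big)=0
\qquad\text{for a.e. }t\ge0 .
\]
\end{lemma}

\begin{proof}
Choose $\psi\in C_c^\infty(\RR^d;\RR^d)$ with $D\psi(0)={\rm Id}$. By Remark~\ref{rem:test}, we
may apply \eqref{eq:weak} to each component of $\phi(t,y)=r\,\psi\big((y-\gamma(t))/r\big)$. Since
$|\phi|\le r\|\psi\|_\infty$, we get
\[
\int_0^t\!\!\int D\psi\Big(\frac{y-\gamma(s)}r\Big)\big(b(s,y)-\dot\gamma(s)\big)\,
\rho_s(dy)\,ds=O(r).
\]
As $r\to0$, the matrix in the integrand stays bounded. It tends to ${\rm Id}$ if $y=\gamma(s)$ and
to $0$ otherwise. By dominated convergence,
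\[
\int_0^t\rho_s\big(\{\gamma(s)\}\big)\big(b(s,\gamma(s))-\dot\gamma(s)\big)\,ds=0
\]
for all $t\ge0$, which proves the lemma.
\end{proof}

\begin{proposition}\label{prop:flow}
Statement (ii) of Theorem~\ref{thm:main} holds for $\rho$, and
\begin{equation}\label{eq:lip}
|Z_\rho(t,x)-Z_\rho(t,y)|\le e^{Lt}|x-y| .
\end{equation}
\end{proposition}

\begin{proof}
Since $\rho(s+\cdot)$ is again a solution, we may assume $s=0$. Call \emph{characteristic} a
Lipschitz curve that solves
\begin{equation}\label{eq:ode}
\dot\gamma(t)=b(t,\gamma(t))
\end{equation}
for a.e.\ $t$. For a Lipschitz curve $\gamma$, let
$R_\gamma=\{t\ge0:\rho_t(\{\gamma(t)\})=0\}$. By Lemma~\ref{lem:atom}, equation \eqref{eq:ode}
holds automatically a.e.\ outside $R_\gamma$, so it only has to be checked on $R_\gamma$. For
$t\in R_\gamma$, the field $b(t,\cdot)$ is continuous at $\gamma(t)$, by dominated convergence in
\eqref{eq:a}.

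\smallskip
\emph{Existence of characteristics.} Define Tonelli's approximations by $\gamma_n(t)=x$ for
$t\le0$ and
\[
\gamma_n(t)=x+\int_0^tb\big(\tau,\gamma_n(\tau-1/n)\big)\,d\tau,\qquad t>0 .
\]
They are $w$-Lipschitz. Along a subsequence, they converge locally uniformly to a Lipschitz curve
$\gamma$ with $\gamma(0)=x$, and $\dot\gamma_n\rightharpoonup\dot\gamma$ weakly-$*$ in $L^\infty$.
By the continuity just noted, $\dot\gamma_n(t)\to b(t,\gamma(t))$ boundedly for a.e.\
$t\in R_\gamma$. Hence \eqref{eq:ode} holds a.e.\ on $R_\gamma$, and $\gamma$ is a characteristic.

\smallskip
\emph{Uniqueness of characteristics.} By \eqref{eq:osl}, two characteristics satisfy
$\frac d{dt}|\gamma-\widetilde\gamma|^2\le2L|\gamma-\widetilde\gamma|^2$. This gives uniqueness
and \eqref{eq:lip}.

\smallskip
\emph{Identification with Filippov characteristics.} A Filippov characteristic $\gamma$ is
$w$-Lipschitz. For $t\in R_\gamma$, continuity reduces the set $[b(t,\cdot)](\gamma(t))$ to the
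point $b(t,\gamma(t))$. Thus $\gamma$ is a characteristic. For the converse, it suffices to show
that $b(t,y)\in[b(t,\cdot)](y)$ for all $(t,y)$. As $z\to0$, we have
$\frac12\big(K(x+z)+K(x-z)\big)\to K(x)$, by continuity if $x\ne0$ and by oddness if $x=0$.
Therefore
\[
\tfrac12\big(b(t,y+z)+b(t,y-z)\big)\longrightarrow b(t,y).
\]
Given a null set $N$, we can let $z\to0$ with $y\pm z\notin N$, and the claim follows.
\end{proof}

\begin{remark}
It is observed in \cite{Err} that, for $W(x)=|x|$ on $\RR$, the curve $\rho_t=\delta_t$ is
transported by the Filippov flow of its own velocity without being a solution.
Lemma~\ref{lem:atom} is the property that fails in this example: the atom has speed $1$, whereas
the velocity at the atom is $0$.
\end{remark}

\subsection{Representation formula}

Our second test function shows that mass follows the characteristics.

\begin{proposition}\label{prop:push}
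For all $t\ge0$, one has $\rho_t=Z_\rho(t,\cdot)_\#\rho_0$.
\end{proposition}

\begin{proof}
Write $Z_t=Z_\rho(t,\cdot)$. Let $C\subset\RR^d$ be compact and let $r>0$. Cover $C$ by finitely
many balls $B(x_i,r)$ with $x_i\in C$, and set
\[
q_i(t,y)=r^{-2}e^{-2Lt}\,|y-Z_t(x_i)|^2 .
\]
By \eqref{eq:int} and \eqref{eq:osl}, for a.e.\ $t$ and \emph{every} $y$,
\[
(\pa_t+b\cdot\nabla)q_i=2r^{-2}e^{-2Lt}
\Big(\big(b(t,y)-b(t,Z_t(x_i))\big)\cdot\big(y-Z_t(x_i)\big)-L|y-Z_t(x_i)|^2\Big)\le0 .
\]
Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on
$[4,\infty)$. Define
\[
\phi(t,y)=1-\prod_i\theta\big(q_i(t,y)\big).
\]
This function is admissible by Remark~\ref{rem:test}, with
$\Gamma(t)=\big(t,(Z_t(x_i))_i\big)$. Since $\theta\ge0$ and $\theta'\ge0$, the product rule gives
$(\pa_t+b\cdot\nabla)\phi\ge0$. Furthermore $0\le\phi\le1$, we have $\phi(0,\cdot)=1$ on $C$, and
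$\phi(t,y)=0$ unless $|y-Z_t(x_i)|<2re^{Lt}$ for some $i$. Hence \eqref{eq:weak} yields
\[
\rho_0(C)\le\int\phi(0,\cdot)\,d\rho_0\le\int\phi(t,\cdot)\,d\rho_t
\le\rho_t\big(\{y:\dist(y,Z_t(C))<2re^{Lt}\}\big).
\]
The set $Z_t(C)$ is compact by \eqref{eq:lip}. Letting $r\to0$, we find
\[
\rho_0(C)\le\rho_t\big(Z_t(C)\big).
\]
Now let $E$ be a Borel set. Taking the supremum over the compact sets $C\subset Z_t^{-1}(E)$, we
get $\rho_0(Z_t^{-1}(E))\le\rho_t(E)$. The same inequality holds for the complement of $E$, and
$\rho_0$ and $\rho_t$ both have mass one. So equality holds.
\end{proof}

\subsection{Uniqueness}

Let $\rho$ and $\trho$ be two solutions, and let $\pi$ be any coupling of $\rho_0$ and $\trho_0$.
On the probability space $(\Omega,P)=(\RR^d\times\RR^d,\pi)$, define
\[
X(t)(x,y)=Z_\rho(t,x),\qquad Y(t)(x,y)=Z_{\trho}(t,y).
\]
By Proposition~\ref{prop:push}, $X(t)_\#\pi=\rho_t$ and $Y(t)_\#\pi=\trho_t$. Formula
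\eqref{eq:int} therefore says that, at every point $(x,y)$, one has $\dot X=A(X)$ and
$\dot Y=A(Y)$ for a.e.\ $t$. We apply the chain rule to $|X-Y|^2$, integrate against $\pi$, and
use \eqref{eq:mono}:
\begin{align*}
\|X(t)-Y(t)\|^2-\|X(0)-Y(0)\|^2&=2\int_0^t\langle A(X)-A(Y),X-Y\rangle\,ds\\
&\le2L\int_0^t\|X-Y\|^2\,ds .
\end{align*}
Fubini's theorem applies because $|A|\le w$ and $|X(s)-Y(s)|\le|x-y|+2ws$. By \eqref{eq:dW} and
Gr\"onwall's lemma,
\[
d_W(\rho_t,\trho_t)^2\le\|X(t)-Y(t)\|^2\le e^{2Lt}\int|x-y|^2\,\pi(dx,dy).
\]
The infimum over $\pi$ gives \eqref{eq:stab}, and uniqueness is the case $\rho_0=\trho_0$.
Together with Section~\ref{sec:exist} and Propositions~\ref{prop:flow} and~\ref{prop:push}, this
proves Theorem~\ref{thm:main}.\qed

\begin{remark}[Gradient flow solutions]
By \cite[Theorems 2.12 and 2.13]{CDFLS}, the Wasserstein gradient flow of the interaction energy
is a continuous curve in $\calP_2(\RR^d)$ that solves $\pa_t\rho+\dv(\ah_\rho\,\rho)=0$ in the
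sense of distributions. By uniqueness, it is the solution of Theorem~\ref{thm:main}. This recovers
the equivalence stated in \cite[Theorem 2.9]{CJLV}.
\end{remark}

\end{document}
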